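\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}

\begin{document}

\title[Constant Term Formula and Atomic Bases]
{Constant Term Formula and Atomic Bases\\ for Cluster Algebras of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the cluster monomials are the atomic basis of a
coefficient-free cluster algebra of type $D$, or of any other finite type.
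Spanning, linear independence, positivity and atomicity are all deduced from
the Laurent phenomenon and the finiteness of the set of clusters, by means of
a constant term formula and an extremal argument.
\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky~\cite{FZ02}, lies in
a field $\F$ of rational functions in $n$ variables over $\Q$. It is built
from \emph{seeds} $(\x,B)$, in which the \emph{cluster}
$\x=\{x_1,\dots,x_n\}$ freely generates $\F$ and $B=(b_{ij})$ is a
skew-symmetrizable integer matrix. \emph{Mutation} at an index $k$ is an
involution on seeds. It keeps $x_i$ for $i\ne k$ and exchanges $x_k$ for the
element $x_k'$ given by
\begin{equation}\label{eq:exchange}
x_kx_k'=P=P_++P_-,\qquad P_\pm=\prod_{i\neq k}x_i^{\max(\pm b_{ik},0)}.
\end{equation}
The rule by which $B$ changes will play no role. Fix an initial seed and
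consider all seeds reached from it by mutations. The members of their clusters
are the \emph{cluster variables}, and the ring that they generate is the
\emph{coefficient-free cluster algebra} $\A$. It has \emph{finite type} if
there are only finitely many cluster variables.

Every element of $\A$ is a Laurent polynomial in every cluster. It is
\emph{positive} if none of these Laurent polynomials has a negative
coefficient. The main theorem of Gunawan and Musiker
\cite[Theorem~5.8]{GM15} states that in type $D$ every positive element is a
non-negative integer combination of \emph{cluster monomials}, that is, of
monomials in the variables of one cluster. The result is due to Cerulli Irelli
in types $A$, $D$, $E$ \cite{Cer11} (see also \cite{CL12}), and Felikson and
Tumarkin extended it to all finite types~\cite{FT17}.

The existing proofs that the cluster monomials form an \emph{atomic basis}
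(Definition~\ref{def:atomic}) assemble three separate theorems.
\begin{enumerate}
\item[(a)] The cluster monomials span $\A$. This is taken from the theory of
cluster categories \cite{CK08} or of skein relations \cite{MSW13}.
\item[(b)] The cluster monomials are positive. In type $D$ this follows from
the snake graph formula of \cite{MSW11}.
\item[(c)] A monomial in a cluster $\x$ does not occur in the Laurent
expansion in $\x$ of any other cluster monomial. This is proved with
representation theory in \cite{Cer11,CL12,CKLP13}, and by an analysis of
$T$-paths on triangulated surfaces in \cite{DT13,GM15}.
\end{enumerate}
Scattering diagrams give another route to all three \cite{GHKK18,Man17}. The
work closest to ours is that of Cao~\cite{Cao26}, who recently deduced (c), in
any type, from the Laurent phenomenon by means of Newton polytopes and
tropical points. His theorem combined with (a) and (b) is the simplest earlier
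proof that we know. It leaves (a) and (b) to the theories just mentioned.

We prove (a), (b) and (c) together, in two short steps. The first is a
constant term formula (Theorem~\ref{thm:ct}): one linear functional on $\F$
computes the constant term in every cluster. It follows from the chain rule.
It implies (c), and it shows that the coefficient $c_u(f)$ of a cluster
monomial $u$ in the expansion of $f$ is the same in all clusters in which $u$
is a monomial.

The second step is the main new point (Lemma~\ref{lem:max}). Give the initial
cluster variables the value $1$. Among the Laurent monomials that have a
negative coefficient in some expansion of $f$, one of largest value must be a
cluster monomial, because otherwise a single mutation would produce a larger
one. This observation yields both (a) and (b), and we arrive at the expansion
$f=\sum_u c_u(f)\,u$ of Theorem~\ref{thm:main}. No surfaces, categories,
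scattering diagrams or polytopes are used, and there is no division into
cases. In particular, we neither need nor reprove the $T$-path formula
of~\cite{GM15}.

Section~\ref{sec:background} states the two facts that we quote.
Section~\ref{sec:ct} presents the constant term formula, which is proved in
Section~\ref{sec:ctproof}. Section~\ref{sec:atomic} contains the main theorem
and the extremal argument.

\section{Background: cluster expansions and their values}
\label{sec:background}

For a cluster $\x$ put $L_\x=\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$. The
intersection $\U=\bigcap_\x L_\x$ over all clusters is the \emph{upper cluster
algebra}. The following two theorems are the only results from the literature
on which our proofs depend.

\begin{theorem}[{Laurent phenomenon, \cite[Theorem~3.1]{FZ02}}]
\label{thm:laurent}
Every cluster variable lies in $L_\x$ for every cluster $\x$. In other words,
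$\A\subseteq\U$.
\end{theorem}

\begin{theorem}[{\cite[Section~1]{FZ03}}]\label{thm:finite}
A cluster algebra of type $D_n$ has finitely many cluster variables, and hence
finitely many clusters.
\end{theorem}

\begin{defin}[expansions, cluster monomials]
The \emph{$\x$-expansion} of $f\in L_\x$ is its expression as a $\Z$-linear
combination of the \emph{Laurent monomials} $\x^a=x_1^{a_1}\cdots x_n^{a_n}$,
$a\in\Z^n$. We call $\x^a$ a \emph{monomial in $\x$} if all $a_i\ge0$, and
\emph{proper} otherwise. A \emph{cluster monomial} is an element of $\F$ which
is a monomial in at least one cluster.
\end{defin}

\begin{defin}[values]\label{def:value}
Let $\nu\colon\U\to\Z$ be the ring homomorphism that expands an element in the
initial cluster and sets the initial variables equal to $1$. By
\eqref{eq:exchange} and induction on the number of mutations, $\nu(x)>0$ for
every cluster variable $x$. The \emph{value} of a Laurent monomial in any
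cluster $\x$ is the positive number $\nu(\x^a)=\prod_i\nu(x_i)^{a_i}$.
\end{defin}

\section{Constant term formula}\label{sec:ct}

In this section and the next, $\A$ need not have finite type.

\begin{defin}[iterated constant term]\label{def:ct}
Choose a cluster $\y$, a numbering $y_1,\dots,y_n$ of its variables, and
$t\in\{y_1,y_1^{-1}\}$. Given $F\in\F$, expand $F$ as a Laurent series in
$\Q(y_2,\dots,y_n)((t))$ and keep the coefficient of $t^0$. Expand the result
in $\Q(y_3,\dots,y_n)((y_2))$ and keep the coefficient of $y_2^0$. Continue in
the same way with $y_3,\dots,y_n$. The outcome is a rational number
$\lambda(F)$. We call the $\Q$-linear map $\lambda\colon\F\to\Q$ an
\emph{iterated constant term}.
\end{defin}

\begin{theorem}[constant term formula]\label{thm:ct}
Let $\lambda$ be any iterated constant term. For every cluster $\x$ and every
$F\in L_\x$, the constant term of the $\x$-expansion of $F$ equals
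$\lambda(F)$.
\end{theorem}

\begin{rem}
Theorem~\ref{thm:ct} is an algebraic form of a known principle. Mutation
preserves the form $d\log x_1\wedge\dots\wedge d\log x_n$ up to sign (see,
e.g.,~\cite{GS15}), and constant terms are residues against this form. The
same principle underlies the mutation invariance of periods \cite{ACGK12}.
Residues of iterated Laurent series under a change of variables are treated
in general in~\cite{Xin05}. Section~\ref{sec:ctproof} gives a direct proof.
\end{rem}

\begin{cor}\label{cor:dual}
Let $u$ be a monomial in a cluster $\x$. For $f\in\U$, let $c_u(f)\in\Z$ be
the coefficient of $u$ in the $\x$-expansion of $f$.
\begin{enumerate}
\item[(i)] The number $c_u(f)$ depends only on $u$ and $f$, and not on $\x$.
\item[(ii)] We have $c_u(u)=1$, and $c_u(v)=0$ for every cluster monomial
$v\ne u$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $c_u(f)$ is the constant term of $f/u\in L_\x$, Theorem~\ref{thm:ct}
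gives $c_u(f)=\lambda(f/u)$ for every iterated constant term $\lambda$. This
proves (i) and $c_u(u)=1$.

Let $v\neq u$ be a monomial in a cluster $\y$. By Theorem~\ref{thm:laurent},
$u/v\in L_\y$ and $v/u\in L_\x$. If $u/v$ were constant, then it and its
inverse would be integers, positive because $\nu(u),\nu(v)>0$, and we would
have $u=v$. So some variable occurs with a nonzero exponent in the
$\y$-expansion of $u/v$. Call this variable $y_1$, and choose $t=y_1^{\pm1}$
so that $u/v$ contains a negative power of $t$. Then $u/v$ has a pole at
$t=0$, so the Laurent series of $v/u$ in $t$ has only positive powers of $t$.
For the corresponding $\lambda$ we obtain $c_u(v)=\lambda(v/u)=0$.
\end{proof}

\begin{rem}
Part (ii) is statement (c) of the introduction, called the \emph{proper
Laurent monomial property} in \cite{CL12}. Passing to the cluster of $v$, and
excluding a constant ratio by integrality, are also steps in Cao's proof
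\cite[Theorem~2.5]{Cao26}. Here Theorem~\ref{thm:ct} replaces his comparison
of Newton polytopes. It also supplies part (i), which we need for spanning.
\end{rem}

\section{Proof of Theorem~\ref{thm:ct}, the constant term formula}
\label{sec:ctproof}

To a cluster $\x$ attach the derivations $\theta_i=x_i\,\partial/\partial x_i$
of $\F$. We show that every cluster satisfies
\begin{equation}\label{eq:exact}
\lambda(\theta_iF)=0\qquad\text{for all $F\in\F$ and $i=1,\dots,n$,}
\end{equation}
and then deduce the theorem.

\smallskip
\noindent\emph{Step 1: the cluster $\y$ used to define $\lambda$ satisfies
\eqref{eq:exact}.}
The derivation $y_i\,\partial/\partial y_i$ acts term by term on the series of
Definition~\ref{def:ct}. It therefore commutes with the first $i-1$
extractions of coefficients. At the $i$-th extraction it multiplies the
coefficient of $y_i^j$ by $j$, so the coefficient of $y_i^0$ becomes zero.

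\smallskip
\noindent\emph{Step 2: mutation preserves \eqref{eq:exact}.}
Let $\x'$ be obtained from $\x$ by \eqref{eq:exchange}, and let $\theta_i'$ be
its derivations. We have $x_k=P/x_k'$, and $P$ involves only the variables
common to $\x$ and $\x'$. With $q_i=\theta_i(P)/P$, the chain rule gives
\[
\theta_k'F=-\theta_kF,\qquad
\theta_i'F=\theta_iF+q_i\,\theta_kF=\theta_iF+\theta_k(q_iF)\quad(i\ne k),
\]
where the last equality holds because $\theta_kq_i=0$. So \eqref{eq:exact} for
$\x$ implies \eqref{eq:exact} for $\x'$. Every cluster is reached from $\y$ by
mutations, and therefore satisfies \eqref{eq:exact}.

\smallskip
\noindent\emph{Step 3: conclusion.}
For any cluster $\x$ we have $\theta_i\x^a=a_i\x^a$. Hence \eqref{eq:exact}
gives $\lambda(\x^a)=0$ whenever $a\ne0$. Since $\lambda(1)=1$, the theorem
follows by linearity.\qed

\section{Elementary proof of atomic bases for finite type}\label{sec:atomic}

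\subsection{Atomic bases}

The following notions originate in the work of Sherman and
Zelevinsky~\cite{SZ04}.

\begin{defin}[positive elements, atomic bases]\label{def:atomic}
An element $f\in\U$ is \emph{positive} if, for every cluster $\x$, all
coefficients of its $\x$-expansion are non-negative. A $\Z$-basis of $\A$ is
\emph{atomic} if its non-negative integer combinations are exactly the
positive elements of $\A$.
\end{defin}

The next lemma says that, in finite type, positivity can be tested without
looking at the proper Laurent monomials. We prove it in
Section~\ref{sec:maxproof}.

\begin{lem}\label{lem:max}
Suppose that $\A$ has finite type, and let $f\in\U$. If $c_u(f)\geq0$ for
every cluster monomial $u$, then $f$ is positive.
\end{lem}

\begin{theorem}\label{thm:main}
Let $\A$ be a coefficient-free cluster algebra of finite type. Every $f\in\U$
satisfies
\begin{equation}\label{eq:expansion}
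f=\sum_u c_u(f)\,u,
\end{equation}
where $u$ runs over the cluster monomials. Moreover, $\A=\U$, and the cluster
monomials form an atomic basis of $\A$. In particular, in type $D$ every
positive element is a linear combination of cluster monomials with
non-negative integer coefficients.
\end{theorem}

\begin{proof}
There are finitely many clusters, and each expansion of $f$ has finitely many
terms, so the sum in \eqref{eq:expansion} is finite. Let $g\in\U$ be the
difference of the two sides. By Corollary~\ref{cor:dual}, $c_u(g)=0$ for all
$u$. By Lemma~\ref{lem:max}, both $g$ and $-g$ are positive, so $g=0$. This
proves \eqref{eq:expansion}. Hence the cluster monomials span $\U$, and
$\A=\U$. They are linearly independent by Corollary~\ref{cor:dual}(ii).

If $f$ is positive, then each $c_u(f)$ is non-negative, being a coefficient of
one of the expansions of $f$. The converse is Lemma~\ref{lem:max}. Since the
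$c_u(f)$ are the coordinates of $f$ in our basis, the basis is atomic. Type
$D$ is covered by Theorem~\ref{thm:finite}.
\end{proof}

\begin{rem}
Reading a basis coefficient as a Laurent coefficient is the customary last
step in proofs of atomicity \cite{SZ04,CL12,DT13,GM15,Man17}. There the basis
is known beforehand. Here the Laurent coefficients are used to construct the
expansion.
\end{rem}

\subsection{Proof of Lemma~\ref{lem:max}}\label{sec:maxproof}

Suppose that $f$ is not positive. Consider the pairs $(\x,M)$ in which $\x$ is
a cluster and $M$ is a Laurent monomial with a negative coefficient in the
$\x$-expansion of $f$. They form a nonempty finite set. Choose a pair for
which the value $\nu(M)$ is largest.

By hypothesis, $M$ is not a monomial in $\x$. So some $x_k$ has exponent
$-m<0$ in $M$. Mutate at $k$, with $x_kx_k'=P$ as in \eqref{eq:exchange}, and
expand $f$ in the new cluster $\x'$:
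\begin{equation}\label{eq:adjacent}
f=\sum_{j\in\Z}h_j\,(x_k')^j=\sum_{j\in\Z}h_jP^j\,x_k^{-j},
\qquad h_j\in\Z[x_i^{\pm1}:i\ne k].
\end{equation}
Each $h_jP^j$ lies in the field $\Q(x_i:i\neq k)$, over which the powers of
$x_k$ are linearly independent. Therefore the terms of the $\x$-expansion of
$f$ in which $x_k$ has exponent $-m$ add up to $h_mP^mx_k^{-m}$.

The coefficient of $M$ in this product is negative, whereas the polynomial
$P^m$ has non-negative coefficients. Hence
\[
M=N\,Q\,x_k^{-m},
\]
where $N$ is a Laurent monomial with a negative coefficient in $h_m$, and
$Q=P_+^rP_-^{m-r}$ for some $0\le r\le m$. By \eqref{eq:adjacent}, the Laurent
monomial $M'=N(x_k')^m$ has a negative coefficient in the $\x'$-expansion of
$f$. Since $m\ge1$ and $\nu(P_\pm)>0$,
\[
\frac{\nu(M')}{\nu(M)}
=\frac{\bigl(\nu(P_+)+\nu(P_-)\bigr)^m}{\nu(P_+)^r\,\nu(P_-)^{m-r}}>1.
\]
This contradicts the choice of $(\x,M)$.\qed

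\begin{rem}
The comparison \eqref{eq:adjacent} of two adjacent expansions is standard; see
\cite[Section~4]{BFZ05}. Following one term through successive mutations is
reminiscent of the broken lines of \cite{GHKK18}. We are not aware of an
earlier use of the value $\nu$ to force this process to end at a cluster
monomial.
\end{rem}

\begin{exam}
Take the initial seed of type $D_4$ whose exchange relations are
$x_1x_1'=1+x_2x_3x_4$ and $x_ix_i'=1+x_1$ for $i=2,3,4$. Mutating at $2,3,4,1$
in this order produces the cluster variable
\[
z=\frac{1+x_2'x_3'x_4'}{x_1}=\frac1{x_1}+\frac{(1+x_1)^3}{x_1x_2x_3x_4}.
\]
For $f=-z$, repeating the passage from $M$ to $M'$ along these mutations gives
\[
\frac1{x_1x_2x_3x_4}\ \longrightarrow\ \frac{x_2'}{x_1x_3x_4}
\ \longrightarrow\ \frac{x_2'x_3'}{x_1x_4}
\ \longrightarrow\ \frac{x_2'x_3'x_4'}{x_1}\ \longrightarrow\ z.
\]
The values are $1,2,4,8,9$. The process stops at the cluster monomial $z$, for
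which $c_z(f)=-1$.
\end{exam}

\subsection{Further directions}

Finite type was used twice: to make the sum \eqref{eq:expansion} finite, and
to find a largest value in Section~\ref{sec:maxproof}. It cannot simply be
dropped. For $B=\left(\begin{smallmatrix}0&2\\-2&0\end{smallmatrix}\right)$,
the element $w=(1+x_1^2+x_2^2)/(x_1x_2)$ is given by this same expression in
every cluster \cite{SZ04}. All of its terms are proper, so Lemma~\ref{lem:max}
fails for $-w$. Corollary~\ref{cor:dual}, on the other hand, holds in every
type. One may ask whether the $c_u$ can be supplemented by further functionals
so that an extremal argument applies in affine types, such as the type
$\widetilde D$ raised at the end of~\cite{GM15}.

\end{document}
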